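\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{questionA}{Question A}
\numberwithin{equation}{section}

\begin{document}
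\title{Undecidability of multipartite squashed entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the squashed entanglement of three or more parties is undecidable: no
algorithm determines, from a density matrix with rational entries, whether its
squashed entanglement is at most one bit. The threshold problem for the quantum
information bottleneck is undecidable as well, as is membership in the associated
rate region. Both quantities are given by single-letter formulae with one auxiliary
quantum system, and both were previously known to be NP-hard.

The proof turns a Turing machine into an entropy inequality which holds for every
extension of a certain state, and which is sharp exactly when the machine never halts.
Near equality forces the auxiliary system to contain a large piece of a four-way
deterministic Wang tiling. An exact reduction, based on teleportation, then carries
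the result from the bottleneck to squashed entanglement.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The \emph{squashed entanglement} of a state $\sigma$ of $m$ quantum systems
$A_1,\dots,A_m$ is
\[
  \Esq(\sigma):=\frac12\inf\Bigl[\,\sum_{i=1}^m H(A_i|E)-H(A_1\cdots A_m|E)\Bigr],
\]
where the infimum runs over all extensions of $\sigma$ to a further system $E$ of any
finite dimension. It was introduced for $m=2$ by Christandl and Winter \cite{CW}, and
for general $m$ by Yang et al.\ \cite{Yang} and by Avis, Hayden and Savov \cite{AHS}.
(A second multipartite version defined in \cite{Yang} agrees with this one
\cite{DSW}.) It is an additive entanglement monotone, and it bounds the rates of
conference key distillation and of distributed compression.

Additivity means that no regularization is needed to evaluate $\Esq$. The only
obstacle is the unbounded dimension of $E$, a difficulty shared by several formulae in
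quantum information theory and studied as such by Beigi and Gohari \cite{BG}. Huang
\cite{Huang} proved that computing $\Esq$ is NP-hard. Fawzi and Fawzi \cite{FF} gave a
hierarchy of semidefinite lower bounds, whose convergence is open. Ahmed and Smith
\cite{AS} recently found two-qubit states for which no finite-dimensional $E$ attains
the infimum. None of these results answers the following question, of the type put
forward by Wolf, Cubitt and P\'erez-Garc\'ia \cite{WCP}: \emph{is there any algorithm,
however slow, which compares the squashed entanglement of a given state with a given
threshold?} We answer it for three or more parties.

\begin{theoremA}[Theorem \ref{thm:squashed}]
Fix $m\ge3$. From a Turing machine $M$ one can compute an $m$-partite state $\sigma_M$
with rational entries such that
\begin{enumerate}
\item if $M$ does not halt, then $\Esq(\sigma_M)=\log 2$;
\item if $M$ halts, then $\Esq(\sigma_M)>\log 2$.
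\end{enumerate}
In particular, it is undecidable whether a rational $m$-partite state has at most one
bit of squashed entanglement.
\end{theoremA}

The theorem of Ahmed and Smith excludes a dimension bound in the defining formula.
Theorem A excludes, under Schanuel's conjecture, every alternative formula that
optimizes entropies over systems of computably bounded dimension (Corollary
\ref{cor:formula}).

We reach Theorem A through a second optimization problem. Let $\rho$ be a state of a
system $R$ and let $\cN$ be a channel from $R$ to a system $Y$. Each extension of
$\rho$ to $RE$ has mutual informations $I(R:E)$ and, after $\cN$ is applied, $I(Y:E)$.
The \emph{quantum information bottleneck} \cite{GS,Salek,DHW} is the trade-off between
the two, recorded by the region
\[
 \mathcal B(\rho,\cN):=\overline{\{(r,s): r\ge I(R:E)\text{ and } s\le I(Y:E)
 \text{ for some extension}\}}.
\]
(In the usual language, the source purifies $R$, and $E$ is its compressed version.)
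The same trade-off governs source coding with a quantum helper \cite{HW}. We shall use
the Lagrangian
\[
 L(\rho,\cN):=\inf\,\bigl[I(R:E)-3I(Y:E)\bigr].
\]
Bruno and Vaccaro \cite{BV} showed that the classical bottleneck has NP-hard threshold
problems. Wolff et al.\ \cite{Wolff} related the quantum bottleneck of a binary
pure-state source to squashed entanglement and deduced from \cite{AS} that its optimum
need not be attained. Stav \cite{Stav} proved a strict dimension hierarchy for a related
difference of mutual informations.

\begin{theoremB}[Theorem \ref{thm:bottleneck}]
From a Turing machine $M$ one can compute a rational state $\rho$, a rational channel
$\cN$, and log-rational numbers $\theta,r,s$ such that $L(\rho,\cN)\ge\theta$ and the
following are equivalent:
\begin{enumerate}
\item $M$ does not halt;
\item $L(\rho,\cN)=\theta$;
\item $(r,s)\in\mathcal B(\rho,\cN)$.
\end{enumerate}
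\end{theoremB}

The link between the two problems is an exact identity.

\begin{theoremC}[Theorem \ref{thm:reduction}]
From a rational state $\rho$ and a rational channel $\cN$ one can compute a rational
tripartite state $\sigma$ and a log-rational number $c$ with
$2\Esq(\sigma)=L(\rho,\cN)+c$.
\end{theoremC}

Undecidability in quantum theory often comes from a limit over many copies of a system,
as for the spectral gap \cite{CPW} or the quantum capacity \cite{Qcap}. Here there is
one copy, and the computation has to take place inside $E$, which is chosen by the
optimizer. We control it by two entropy inequalities. The basis of $R$ is a set of Wang
tiles, each determined by any two adjacent sides. A form of strong subadditivity
(Proposition \ref{prop:square}) says that, in a nearly optimal extension, a horizontal
and a vertical edge which meet can be completed to a tile. This alone forces nothing
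large, since isolated tiles give equality. The second inequality (Lemma
\ref{lem:ladder}) supplies the growth: it forces every edge on a coordinate axis to be
followed by another, fifteen times lighter. One corner tile therefore generates two
long axes, and with them a tiling of a large square.

Our results concern exact comparison with a threshold, and the reduction in Theorem C
uses three parties. We do not settle the following.

\begin{questionA}[Question \ref{q:open}]
Does Theorem A hold for $m=2$? Is there an algorithm which approximates $\Esq$ to any
prescribed accuracy?
\end{questionA}

Section \ref{sec:tilings} contains the tiling problem from which we reduce, and Section
\ref{sec:ineq} the entropy inequalities. These two sections are independent of each
other. They are combined in Section \ref{sec:bottleneck} to give Theorem B. Theorems C
and A are proved in Section \ref{sec:squashed}.

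\subsection*{Conventions}
Quantum systems are finite-dimensional and logarithms are natural. Turing machines
start on the empty tape. A state or channel is \emph{rational} if its density matrix or
Choi matrix has entries in $\mathbb Q$. A \emph{log-rational number} is a rational
linear combination of logarithms of positive rationals, and is given by such an
expression. For a matrix $x\ge0$ of any trace we put $\eta(x):=-\Tr x\log x$, so that
\begin{equation}\label{eq:scale}
 \eta(cx)=c\,\eta(x)-c\log c\cdot\Tr x\qquad(c>0).
\end{equation}
The trace norm and the Hilbert--Schmidt norm are written $\|\cdot\|_1$ and
$\|\cdot\|_2$. We use strong subadditivity and data processing freely.

\section{Four-way deterministic tilings}\label{sec:tilings}

A \emph{tile} is a quadruple of colours, listed in the order bottom, left, top, right.
A finite set of tiles is \emph{four-way deterministic} if each of its tiles is
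determined by the colours of any two adjacent sides. The \emph{cell} $(i,j)$ is the
square $[i,i+1]\times[j,j+1]$. A \emph{blank tiling} assigns tiles to the cells with
$i,j\ge1$ so that colours agree on common edges and all edges on the boundary of this
quadrant have a distinguished colour $0$. A four-way deterministic tile set has at most
one blank tiling.

\begin{proposition}\label{prop:tiling}
From a Turing machine $M$ one can compute a four-way deterministic tile set $\cT_M$
which has a blank tiling if and only if $M$ does not halt.
\end{proposition}

For tilings of the whole plane, undecidability is due to Lukkarila \cite{Luk}, building
on Kari and Papasoglu \cite{KP}. We need the boundary to be prescribed, and so we give a
proof. It follows the hierarchical method of Robinson \cite{Rob} and Mozes
\cite{Mozes}; see \cite{CV} for other self-similar tilings with periodic axes.

\subsection{Realizable patterns}

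We shall repeatedly \emph{add registers} to a four-way deterministic tile set. Choose
two finite abelian groups. Add an element $c$ of the first to the bottom colour of each
tile and an element $p$ of the second to its left colour, in all possible ways. The
elements $c',p'$ added to the top and right colours are given by a rule of one of the
forms
\begin{equation}\label{eq:register}
 (c',p')=(c+f(p),\,p)\qquad\text{or}\qquad (c',p')=(c,\,p+f(c)),
\end{equation}
where the form and the arbitrary function $f$ may depend on the old tile. Either of
$c,c'$ together with either of $p,p'$ determines all four, so the new set is four-way
deterministic. A blank tiling by the old set lifts to one by the new set, with all
registers starting at $0$. We think of $c$ as carried by a column and of $p$ as carried
by a row.

\begin{definition}
A function on the cells $(i,j)$, $i,j\ge1$, is \textbf{realizable} if it is a function
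of the tile at $(i,j)$ in the blank tiling of some four-way deterministic tile set.
\end{definition}

Products of tile sets show that a function of finitely many realizable functions is
realizable. Realizability is preserved by exchanging $i$ and $j$. By adding registers,
it is also preserved by taking partial sums modulo $n$ along rows or columns. In
particular, $i\bmod n$ and $j\bmod n$ are realizable.

Let $\nu_2(i)$ be the $2$-adic valuation of $i$, and put
$\nu(i):=\lfloor\nu_2(i)/3\rfloor$, the number of trailing zeros of $i$ in base $8$.

\begin{lemma}\label{lem:levels}
The indicator function $\chi(i,j)$ of the condition $\nu(j)=\nu(i)+1$ is realizable.
\end{lemma}

\begin{proof}
Let $\zeta\in\mathbb F_8$ have order $7$. For $i,j\ge0$ put
$D(i,j):=\zeta^{\,i\wedge j}$, where $\wedge$ is bitwise conjunction. With
$q:=1+x+y+\zeta xy$, we have
$\sum D(i,j)x^iy^j=\prod_{k\ge0}q^{2^k}=q^{-1}$ in $\mathbb F_8[[x,y]]$. Hence
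\begin{equation}\label{eq:recurrence}
 D(i,j)+D(i-1,j)+D(i,j-1)+\zeta D(i-1,j-1)=0\qquad(i,j\ge1).
\end{equation}
Comparing the binary digits of $i$ and $i-1$, and of $j$ and $j-1$, also gives
\begin{equation}\label{eq:cross}
 \zeta\,\frac{D(i,j)\,D(i-1,j-1)}{D(i-1,j)\,D(i,j-1)}=
 \begin{cases}
 \zeta^{2^{k+1}}&\text{if }\nu_2(i)=\nu_2(j)=k,\\
 1&\text{if }\nu_2(i)\ne\nu_2(j).
 \end{cases}
\end{equation}
The first value is never $1$, and it determines $k\bmod3$.

Fix $r\ge1$ and start from a tile set realizing $j\bmod 2^r$. Label the point
$(i+1,j+1)$ by $D(i,\lfloor j/2^r\rfloor)$, and add to the colour of each edge the
labels of its endpoints. Boundary points have label $1$, so the boundary colour is still
constant. If $2^r\mid j$, the four labels of the cell $(i,j)$ satisfy the linear
relation \eqref{eq:recurrence}; otherwise its top labels equal its bottom labels. In
both cases three labels determine the fourth, so the tiles which occur form a four-way
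deterministic set. By \eqref{eq:cross}, the tile at $(i,j)$ tells us whether
$\nu_2(j)=\nu_2(i)+r$ and, if so, the residue of $\nu_2(i)$ modulo $3$. This
information for $r=1,\dots,5$ determines $\chi(i,j)$.
\end{proof}

\begin{lemma}\label{lem:automatic}
Let $S$ be a finite set with an element $0$, and let
$\delta:S\times\{0,\dots,7\}^2\to S$ satisfy $\delta(\cdot,a,b)=0$ whenever $a$ or $b$
lies in $\{0,7\}$. Define $\Lambda$ by
\[
 \Lambda(0,0)=0,\qquad \Lambda(8I+a,8J+b)=\delta(\Lambda(I,J),a,b).
\]
Then $\Lambda$ is realizable.
\end{lemma}

\begin{proof}
Identify $S$ with a cyclic group, and put
$\Lambda_k(i,j):=\Lambda(\lfloor i/8^k\rfloor,\lfloor j/8^k\rfloor)$. We claim that
registers can be added so that the top edge of the cell $(i,j)$ carries
$\Lambda_{\nu(i)+1}(i,j)$ and its right edge carries $\Lambda_{\nu(j)+1}(i,j)$. These
values are $0$ on the boundary, that is, for $j=0$ and $i=0$ respectively.

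Let $k=\nu(i)$, and consider how the column value changes across the cell $(i,j)$. It is
unchanged if $\nu(j)\le k$. Otherwise put $I:=\lfloor i/8^{k+1}\rfloor$ and
$J:=j/8^{k+1}$; the value passes from $\Lambda(I,J-1)$ to $\Lambda(I,J)$. If
$\nu(j)\ge k+2$, then $J-1$ and $J$ end in the digits $7$ and $0$, and both values are
$0$. If $\nu(j)=k+1$, the row value is
$p=\Lambda(\lfloor I/8\rfloor,\lfloor J/8\rfloor)$ on both sides of the cell, and the
column value increases by
\[
 \delta(p,a,b)-\delta(p,a,b-1),\qquad a:=I\bmod8,\quad b:=J\bmod 8\in\{1,\dots,7\}.
\]
At such a cell, $\sum_{i'\le i}\chi(i',j)$ lies between $7I+1$ and $7I+7$, so its
residue modulo $56$ determines $a$. Also $\sum_{j'\le j}\chi(i,j')\equiv b\pmod 7$. By
Lemma \ref{lem:levels} and the symmetric argument for rows, all changes are given by
rules \eqref{eq:register} which depend only on realizable data. This proves the claim.

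Finally, $\Lambda(i,j)=0$ if $8\mid i$, and otherwise
$\Lambda(i,j)=\delta(c',i\bmod8,j\bmod8)$, where $c'$ is the value on the top edge.
\end{proof}

\subsection{Simulating a machine}

\begin{proof}[Proof of Proposition \ref{prop:tiling}]
From $M$ one can compute a group $U=(\Z/2)^n$, a map $\varphi:U^2\to U$ and an element
$u_*\in U$ such that $M$ halts exactly when $u_*$ occurs in the array
\[
 u(t,x):=\varphi\bigl(u(t-1,x),u(t,x-1)\bigr)\qquad(t,x\ge0),
\]
where $u=0$ if an argument is negative. Indeed, let the antidiagonal $t+x=2k$ list the
tape cells $-k,\dots,k$ at time $k$, with the state written at the position of the head,
and let the next antidiagonal list the pairs of adjacent tape cells. Code all entries by
nonzero elements, code a halted head by $u_*$, let $\varphi(0,0)$ be the initial cell,
and otherwise read $0$ as blank tape.

Say that $i\ge1$ has \emph{depth} $k\ge0$ if its base $8$ expansion ends in
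$e\,d_{k-1}\cdots d_0$ with $e\in\{1,6\}$ and all $d_r\in\{2,3,4,5\}$. An integer has at
most one depth. If $e=6$, replace each $d_r$ by $7-d_r$. Then write $d_r=2+2t_r+x_r$
with $t_r,x_r\in\{0,1\}$, and call $(\sum t_r2^r,\sum x_r2^r)$ the \emph{address} of
$i$. If $i$ and $j$ have the same depth and $j$ has address $(t,x)$, give the cell
$(i,j)$ the mark $1$, $2$ or $3$ when $i$ has address $(t-1,x)$, $(t,x-1)$ or $(t,x)$,
respectively. All other cells are unmarked.

Equality and the successor relation on binary strings are recognized by finite automata.
Hence the mark is computed by a finite automaton which reads pairs of digits from the
most significant end, restarts on a pair in $\{1,6\}^2$, continues on a pair in
$\{2,3,4,5\}^2$, and goes to an idle state $0$ on any other pair. By Lemma
\ref{lem:automatic}, the marks are realized by a fixed tile set.

Add registers $c\in U$ and $p=(p_1,p_2)\in U^2$. At mark $1$ add $c$ to $p_1$; at mark
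$2$ add $c$ to $p_2$; at mark $3$ add $\varphi(p)$ to $c$; elsewhere do nothing. We
determine the resulting blank tiling. Rows and columns of depth $k$ interact only with
one another. Divide the pairs $(i,j)$ into blocks according to
$(\lfloor i/8^{k+1}\rfloor,\lfloor j/8^{k+1}\rfloor)$, and suppose that the registers of
depth $k$ enter a block with value $0$.

In the lower left quarter of the block, each address in $\{0,\dots,2^k-1\}^2$ belongs to
one row and one column of depth $k$. Rows and columns list the addresses in the same
order, in which $(t-1,x)$ and $(t,x-1)$ precede $(t,x)$. By induction along this order,
the row with address $(t,x)$ reaches its mark $3$ carrying $(u(t-1,x),u(t,x-1))$, and
writes $u(t,x)$ into the column with the same address.

The other three quarters undo this computation, in the manner of Bennett
\cite{Bennett}. The marks of depth $k$ are invariant under the horizontal and vertical
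reflections of the block. Since $U$ has exponent $2$, each rule is invariant under
exchanging $c$ with $c'$, and under exchanging $p$ with $p'$. Reflecting the values in
the lower left quarter therefore gives a valid assignment on the whole block, which by
determinism is the actual one. So the registers of depth $k$ leave the block with value
$0$, and by induction the description applies to every block.

Thus the values of $\varphi(p)$ at cells with mark $3$ are exactly the entries of the
array $u$. Let $\cT_M$ be obtained by deleting the tiles with mark $3$ and
$\varphi(p)=u_*$. By uniqueness of blank tilings, $\cT_M$ has one if and only if $u_*$
does not occur.
\end{proof}

\section{Entropy inequalities with remainders}\label{sec:ineq}

Throughout, $\mu$ denotes the even probability measure
$d\mu(t)=\frac{\pi}{2}\cosh^{-2}(\pi t)\,dt$ on $\mathbb R$. Its Fourier transform is
$\int e^{iwt}\,d\mu(t)=(w/2)/\sinh(w/2)$.

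\subsection{Pairs of positive matrices}

For matrices $x_1,\dots,x_k\ge0$ put
\[
 \Omega(x_1,\dots,x_k):=\sum_i\eta(x_i)-\eta\Bigl(\sum_ix_i\Bigr).
\]
This is nonnegative, so it does not increase when two arguments are merged. It vanishes
when the $x_i$ have orthogonal supports.

\begin{lemma}\label{lem:sector}
If $a,b\ge0$ and $s=a+b$ is invertible, then
\[
 2\int\Tr\bigl(a\,s^{-1/2-it}\,b\,s^{-1/2+it}\bigr)\,d\mu(t)\le\Omega(a,b).
\]
\end{lemma}

\begin{proof}
By continuity we may take $a,b$ invertible. In an eigenbasis of $s$, the derivative
$\mathcal L$ of $\log$ at $s$ multiplies the $(i,j)$ entry of a matrix by
$(\log s_i-\log s_j)/(s_i-s_j)$. The Fourier transform of $\mu$ therefore gives
$\mathcal L(b)=\int s^{-1/2-it}bs^{-1/2+it}\,d\mu(t)$, as in \cite{SBT}. Operator
concavity gives $\log a\le\log s-\mathcal L(b)$, so
$\Tr a(\log s-\log a)\ge\Tr a\mathcal L(b)$. Add the same inequality with $a$ and $b$
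exchanged, and use $\Tr a\mathcal L(b)=\Tr b\mathcal L(a)$.
\end{proof}

The next inequality will force the axes to grow. Put
\[
 \lambda_+:=\tfrac{16}{25},\qquad\lambda_-:=\tfrac9{25},\qquad
 \kappa:=\lambda_+-\lambda_-=\tfrac7{25},\qquad
 c_0:=\tfrac1{16}\lambda_++\tfrac{15}{16}\lambda_-,
\]
so that $2\lambda_\pm=1\pm\kappa$. For matrices $a,b\ge0$ define
\[
 \Gamma(a,b):=2\eta(\lambda_+a+\lambda_-b)-\eta(a+b)-\kappa\eta(a)+\kappa\eta(b)
 -\gamma_1\Tr a-\gamma_2\Tr b,
\]
where $\gamma_1:=-2\lambda_+\log c_0+\kappa\log\frac1{16}$ and
$\gamma_2:=-2\lambda_-\log c_0-\kappa\log\frac{15}{16}$.

\begin{lemma}\label{lem:ladder}
If $a,b\ge0$ and $\Tr(a+b)\le1$, then
\[
 \Gamma(a,b)\ge\tfrac1{25}\bigl\|a-\tfrac1{16}(a+b)\bigr\|_1^2 .
\]
Moreover, $\Gamma(a,b)=0$ when $b=15a$.
\end{lemma}

\begin{proof}
We compare Hessians of the entropy, a device used by Gao and Rouz\'e \cite{GR}. Work on
the support of $s:=a+b$. Put $\delta:=a-s/16$ and
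\[
 a_\tau:=s/16+\tau\delta,\qquad b_\tau:=s-a_\tau,\qquad
 c_\tau:=\lambda_+a_\tau+\lambda_-b_\tau=c_0s+\tau\kappa\delta.
\]
The function $\phi(\tau):=\Gamma(a_\tau,b_\tau)$ is continuous on $[0,1]$ and smooth on
$[0,1)$. By \eqref{eq:scale} we have $\phi(0)=0$, which is the last assertion. The
derivative of $\eta$ at $x$ in the direction $\delta$ is $-\Tr\delta(\log x+1)$, and
substituting gives $\phi'(0)=0$.

The second derivative of $\eta$ at $x$ in the direction $\delta$ is $-Q(x)$, where
\[
 Q(x):=\int_0^\infty\Tr\bigl(\delta(x+y)^{-1}\delta(x+y)^{-1}\bigr)\,dy .
\]
The function $Q$ is decreasing in the operator order, and $Q(cx)=Q(x)/c$. Since
$a_\tau\le\frac{1+15\tau}{16}s$, $b_\tau\ge\frac{15}{16}(1-\tau)s$ and
$c_\tau\ge\lambda_-s$, we get
\begin{align*}
 \phi''(\tau)&=\kappa Q(a_\tau)-\kappa Q(b_\tau)-2\kappa^2Q(c_\tau)\\
 &\ge\kappa Q(s)\Bigl[\frac{16}{1+15\tau}-\frac{16}{15(1-\tau)}-\frac{14}9\Bigr].
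\end{align*}
Now $\int_0^1\frac{16(1-\tau)}{1+15\tau}\,d\tau=(256\log16-240)/225>2$. Taylor's formula
on $[0,\tau]$, with $\tau\to1$, yields
\[
 \phi(1)\ge\kappa Q(s)\bigl(2-\tfrac{16}{15}-\tfrac79\bigr)\ge Q(s)/25.
\]
Finally, the logarithmic mean is at most the arithmetic mean, so in an eigenbasis of $s$
we have $Q(s)\ge\sum_{i,j}2|\delta_{ij}|^2/(s_i+s_j)$. For a unitary $W$, the
Cauchy--Schwarz inequality then gives
$|\Tr\delta W|^2\le Q(s)\sum_{i,j}|W_{ji}|^2(s_i+s_j)/2=Q(s)\Tr s$. Hence
$\|\delta\|_1^2\le Q(s)$.
\end{proof}

\subsection{Square systems}\label{sec:square}

The \emph{model square} has corners $00,10,01,11$ and sides
\[
 h=[00,10],\qquad v=[00,01],\qquad h'=[01,11],\qquad v'=[10,11].
\]
We call $10$ and $01$ its \emph{middle} corners and $00$ and $11$ its \emph{outer}
corners. Every side has one endpoint of each kind.

\begin{definition}
A \textbf{square system} is a finite set $G$ in which each element $g$ has a label
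$f(g)$ on each side $f$ of the model square, and is determined by its labels on any two
adjacent sides. Labels on different sides are regarded as distinct.
\end{definition}

Fix a square system, let $R=\mathbb C^G$, and let $\omega$ be a state of $RE$. Write a
purification of $\omega$ on $REF$ as $\sum_g\ket g\otimes T_g$, and regard each $T_g$ as
a matrix from $F$ to $E$. The states
\[
 \rho_{00}:=\sum_gT_gT_g^*,\qquad\rho_{11}:=\sum_gT_g^*T_g
\]
have entropies $H(E)$ and $H(RE)$.

For a middle corner $m$, form the block matrix whose rows are indexed by the labels $a$
on $[00,m]$ and whose columns are indexed by the labels $b$ on $[m,11]$. Its $(a,b)$
block is $T_g$ if $g$ has the labels $a,b$, and is $0$ if there is no such $g$. The
singular value decomposition of this matrix gives an invertible state $\rho_m$ and
matrices $U_a,U_b$ with $\sum_aU_a^*U_a=\sum_bU_b^*U_b=1$ and
\begin{equation}\label{eq:svd}
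 U_a\rho_m^{1/2}U_b^*=
 \begin{cases}T_g&\text{if $g$ has the labels $a,b$},\\0&\text{if there is no such $g$}.
 \end{cases}
\end{equation}
We restrict $E$ and $F$ to the supports of $\rho_{00}$ and $\rho_{11}$, so that all four
states $\rho_x$ are invertible. For a label $a$ on a side with middle endpoint $m$ and
outer endpoint $o$, put
\[
 \xi_a^o:=U_a\rho_mU_a^*,\qquad\xi_a^m:=\rho_m^{1/2}U_a^*U_a\rho_m^{1/2}.
\]
These two matrices have the same nonzero eigenvalues, and their trace is the probability
of the label $a$. Summing over the labels of any one side at a corner $x$ gives
$\sum_a\xi_a^x=\rho_x$.

Next we attach a matrix to each step along a side. If $a$ is a label on the side joining
$x$ to $y$, let
\[
 K^0_{x,a}:=\begin{cases}U_a&\text{if $x$ is a middle corner},\\
 \rho_y^{1/2}U_a^*\rho_x^{-1/2}&\text{if $x$ is an outer corner}.\end{cases}
\]
In both cases
\begin{equation}\label{eq:kraus}
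 K^0_{x,a}\rho_x(K^0_{x,a})^*=\xi_a^y,\qquad
 (K^0_{x,a})^*K^0_{x,a}=\rho_x^{-1/2}\xi_a^x\rho_x^{-1/2}.
\end{equation}
Given $t\in\mathbb R$, put $K_{x,a}:=\rho_y^{it}K^0_{x,a}\rho_x^{-it}$ if the step
changes a coordinate from $0$ to $1$, and $K_{x,a}:=K^0_{x,a}$ otherwise. As $a$ ranges
over the labels of the side, the $K_{x,a}$ are the Kraus operators of a channel taking
$\rho_x$ to $\rho_y$.

A \emph{path} is a walk along the sides of the model square with a label chosen for each
step. For a path $\gamma$ starting at $x$, let $K_\gamma$ be the composite of its step
matrices, and put
\[
 \pi_t(\gamma):=\|K_\gamma\rho_x^{1/2}\|_2^2\in[0,1].
\]
Each $K_\gamma$ is a contraction, and
\begin{equation}\label{eq:dominate}
 K_\gamma\rho_xK_\gamma^*\le\rho_y\qquad\text{if $\gamma$ ends at $y$}.
\end{equation}
Hence $\pi_t$ does not increase when a path is extended at either end. If $\gamma$ ends
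at $y$ and $f$ is a side at $y$, then \eqref{eq:kraus} and \eqref{eq:dominate} give a
matrix $0\le B\le1$ such that
\begin{equation}\label{eq:extend}
 \pi_t(\gamma)=\Tr(\rho_yB),\qquad
 \pi_t(\gamma a)=\Tr(\xi_a^yB)\quad\text{for all labels $a$ on $f$}.
\end{equation}
The same holds for the extensions $a\gamma$ of a path which starts at $y$; here $B$ is
$K_\gamma^*K_\gamma$ or its conjugate by $\rho_y^{-it}$.

A \emph{turn} is a path of length two between opposite corners. It is \emph{legal} if
its labels belong to some $g\in G$. In that case its \emph{flip} $\gamma^\flat$ is the
turn with the same start and end which carries the other two labels of $g$. For an
illegal turn we set $K_{\gamma^\flat}:=0$.

\begin{proposition}\label{prop:square}
Let $\Delta:=\eta(\rho_{10})+\eta(\rho_{01})-\eta(\rho_{00})-\eta(\rho_{11})$. Then
$\Delta\ge0$, and every turn $\gamma$, starting at a corner $x$, satisfies
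\[
 \int\bigl\|(K_\gamma-K_{\gamma^\flat})\rho_x^{1/2}\bigr\|_2^2\,d\mu(t)\le\Delta .
\]
\end{proposition}

The inequality $\Delta\ge0$ is a case of the uncertainty relation for channels in
\cite{GJL}, and is related to the partial-transpose bound of Lami \cite{Lami}. We obtain
the remainder by the interpolation method used for recovery maps in \cite{JRSWW,SBT}.

\begin{proof}
By \eqref{eq:svd}, a turn from $00$ to $11$ around $g$ has
$K_\gamma=\rho_{11}^{it}T_g^*\rho_{00}^{-1/2-it}$, whichever middle corner it visits.
Likewise a turn from $11$ to $00$ has $K_\gamma=T_g\rho_{11}^{-1/2}$. Illegal turns
between these corners have $K_\gamma=0$. So the integrand vanishes in these cases, and by
symmetry it remains to treat turns from $10$ to $01$.

Consider the entire function
\[
 \Phi(z):=\sum_g\Tr\Bigl(\rho_{00}^{-z}\,U_{h(g)}\rho_{10}^{1/2+z}U_{v'(g)}^*\,
 \rho_{11}^{-z}\,U_{h'(g)}\rho_{01}^{1/2+z}U_{v(g)}^*\Bigr),
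\]
which is bounded on the strip $0\le\Rea z\le\frac12$. By \eqref{eq:svd}, $\Phi(0)=1$.
Differentiating the factor $\rho_{10}^{1/2+z}$ at $0$ gives a sum over $g$ which, again
by \eqref{eq:svd}, can be extended to all pairs of labels on $h$ and $v'$; it equals
$\Tr\rho_{10}\log\rho_{10}$. Treating the other three factors in the same way, we find
$\Phi'(0)=-\Delta$.

For $z=it$, the Cauchy--Schwarz inequality gives $|\Phi(z)|\le1$, because
$\sum_{a,b}\|U_a\rho_m^{1/2+it}U_b^*\|_2^2=1$ at both middle corners.

For $z=\frac12+it$, the matrices $K_\gamma\rho_{10}^{1/2}$ of the turns through $00$ and
through $11$ are, respectively,
\[
 X_{a,b}=\rho_{01}^{z}U_b^*\rho_{00}^{-z}U_a\rho_{10}^{1/2},\qquad
 Y_{a',b'}=\rho_{01}^{1/2}U_{b'}^*\rho_{11}^{-\bar z}U_{a'}\rho_{10}^{\bar z},
\]
where $a,b,a',b'$ are labels on $h,v,v',h'$. In each family the squared norms sum to
$1$, and
\[
 \Phi(z)=\sum_g\Tr\bigl(Y_{v'(g),h'(g)}^*X_{h(g),v(g)}\bigr).
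\]
No member of either family occurs twice in this sum, since $G$ is a square system.
Therefore $|\Phi(z)|\le1$, and
\begin{equation}\label{eq:remainder}
 2-2\Rea\Phi(z)=\sum_g\|X_{h(g),v(g)}-Y_{v'(g),h'(g)}\|_2^2
 +\sum_{\mathrm{illegal}}\|X_{a,b}\|_2^2+\sum_{\mathrm{illegal}}\|Y_{a',b'}\|_2^2 .
\end{equation}

Thus $1-\Rea\Phi$ is a bounded harmonic function on the strip with nonnegative boundary
values. Dropping the left boundary from its Poisson representation gives, for
$0<y<\frac12$,
\[
 1-\Rea\Phi(y)\ge\int\frac{\sin2\pi y}{\cosh2\pi t+\cos2\pi y}
 \bigl(1-\Rea\Phi(\tfrac12+it)\bigr)\,dt .
\]
Divide by $y$ and let $y\to0$. By Fatou's lemma,
$\Delta\ge\int(2-2\Rea\Phi(\frac12+it))\,d\mu(t)$, and \eqref{eq:remainder} finishes the
proof.
\end{proof}

\section{The quantum information bottleneck}\label{sec:bottleneck}

In this section $\cT$ is a fixed four-way deterministic tile set.

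\subsection{The state}

The \emph{type} of a cell or lattice point $(i,j)$ is $(i\bmod2,\,j\bmod2)$. Let $G$
consist of the tiles of $\cT$, each taken with all four types, and of five \emph{frame
tiles} intended for the cells with $i=0$ or $j=0$. The frame tiles use new colours
$\mathsf x_0,\mathsf x_1,\mathsf x_2,\mathsf y_0,\mathsf y_1,\mathsf y_2,\#$ and are as
follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|c}
\text{tile}&\text{type}&\text{intended cells}&w\\\hline
(\mathsf x_0,\mathsf y_0,\#,\#)&00&(0,0)&\frac{14}{15}\cdot\frac{14}{15}\\
(\mathsf x_1,\#,0,\#)&10&(i,0),\ i\text{ odd}&\frac{14}{15}\cdot\frac1{16}\\
(\mathsf x_2,\#,0,\#)&00&(i,0),\ i\ge2\text{ even}&\frac{14}{15}\cdot\frac1{240}\\
(\#,\mathsf y_1,\#,0)&01&(0,j),\ j\text{ odd}&\frac{14}{15}\cdot\frac1{16}\\
(\#,\mathsf y_2,\#,0)&00&(0,j),\ j\ge2\text{ even}&\frac{14}{15}\cdot\frac1{240}
\end{array}
\]
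If the cell $(i,j)$ is given the weight $e_ie_j$, where $e_i:=14\cdot15^{-i-1}$, then
the weights sum to $1$ and the last column is the total weight of the intended cells.
Put $w(g):=1$ for all other $g\in G$. Our state on $R=\mathbb C^G$ is
\[
 \rho:=\frac1W\sum_gw(g)\ket g\bra g,\qquad W:=\sum_gw(g).
\]

Reduction modulo $2$ maps the corners of any cell onto those of the model square. So the
type $(i,j)$ of $g\in G$ matches the four sides of its tile with $h,v,h',v'$. We define
the label of $g$ on a side to be the corresponding colour, tagged with $i$ if the side is
horizontal and with $j$ if it is vertical. Two adjacent labels determine the type, and
then the colours of two known adjacent sides of the tile. Any two adjacent sides of a
frame tile include a new colour, and the table shows that they distinguish the frame
tiles of a given type. Hence $G$ is a square system.

The colours $\mathsf x_0,\mathsf x_1,\mathsf x_2$ give three labels on $h$, and
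$\mathsf y_0,\mathsf y_1,\mathsf y_2$ give three labels on $v$. We denote these labels
by the same symbols.

\subsection{The channel}

Let $\omega$ be an extension of $\rho$, with the notation of Subsection
\ref{sec:square}. For $k=0,1,2$ put $\alpha_k:=\xi^{00}_{\mathsf x_k}$ and
$\beta_k:=\xi^{10}_{\mathsf x_k}$, and let $\alpha_*$ and $\beta_*$ be the corresponding
sums over the remaining labels on $h$. Define
\begin{align*}
 \Psi_h:={}&\Gamma(\alpha_2,\alpha_1)+\Gamma(\beta_1,\beta_0+\beta_2)
 +\kappa\,\Omega(\beta_0,\beta_2)\\
 &+\Omega(\alpha_0,\alpha_1+\alpha_2,\alpha_*)+\Omega(\beta_0+\beta_1+\beta_2,\beta_*).
\end{align*}
Define $\Psi_v$ in the same way from the labels $\mathsf y_k$ and the corners $00,01$.
The \emph{defect} of $\omega$ is
\[
 \mathcal D(\omega):=2\Delta+\Psi_h+\Psi_v .
\]
By Section \ref{sec:ineq}, it is a sum of nonnegative terms. They have been chosen so
that the only entropies left with a negative coefficient are $H(E)$ and $H(RE)$. This is
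what makes the defect a bottleneck functional.

\begin{lemma}\label{lem:channel}
From $\cT$ one can compute a rational channel $\cN$ from $R$ to a system $Y$, and a
log-rational number $\theta$, such that every extension $\omega$ of $\rho$ satisfies
\[
 I(R:E)-3I(Y:E)=\theta+\tfrac12\mathcal D(\omega).
\]
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to a log-rational constant which can be computed from
$\cT$ and does not depend on $\omega$. The traces of the $\alpha$'s and $\beta$'s are
rational numbers determined by $\rho$. Expanding $\Psi_h$, and using
$\eta(\alpha_k)=\eta(\beta_k)$ for $k=0,1,2$, gives
\begin{equation}\label{eq:expand}
\begin{split}
 \Psi_h\equiv{}&2\eta(\lambda_+\alpha_2+\lambda_-\alpha_1)
 +2\eta\bigl(\lambda_+\beta_1+\lambda_-(\beta_0+\beta_2)\bigr)\\
 &+(1+\kappa)\eta(\alpha_0)+\eta(\alpha_*)+\eta(\beta_*)-\eta(\rho_{00})-\eta(\rho_{10}).
\end{split}
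\end{equation}

Let $\cP_h$ be the channel which applies the isometry
$\ket g\mapsto\ket{h(g)}\ket{v'(g)}$ and discards the second factor. By \eqref{eq:svd},
\[
 (\cP_h\otimes\id)(\omega)=V\rho_{10}V^*,\qquad V:=\sum_a\ket a\otimes U_a,
\]
and $V$ is an isometry. Let $\cN_h$ be $\cP_h$ followed by an instrument with five
outcomes $f$. Its Kraus operators are $\sum_a\sqrt{q_f(a)}\,\ket a\bra a$, with $q_f(a)$
given below.
\[
\begin{array}{c|cccc}
f&\mathsf x_0&\mathsf x_1&\mathsf x_2&\text{other }a\\\hline
1&0&\lambda_-&\lambda_+&0\\
2&\lambda_+&0&0&0\\
3&0&0&0&1/2\\
4&\lambda_-&\lambda_+&\lambda_-&0\\
5&0&0&0&1/2
\end{array}
\]
The output $Y_h$ records $f$ classically, and retains the measured system only when
$f=4,5$. This channel is rational, because $\lambda_\pm$ are squares of rationals.

For $f\le3$, the $f$-th block of the state of $Y_hE$ is $\sum_aq_f(a)\xi_a^{00}$. For
$f=4,5$, it has the same nonzero eigenvalues as
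$\rho_{10}^{1/2}\bigl(\sum_aq_f(a)U_a^*U_a\bigr)\rho_{10}^{1/2}=\sum_aq_f(a)\xi_a^{10}$.
By \eqref{eq:scale} and \eqref{eq:expand},
\[
 \Psi_h\equiv2H(Y_hE)-\eta(\rho_{00})-\eta(\rho_{10}).
\]
Define $\cP_v$ and $\cN_v$ similarly. Let $\cN$ apply $\cP_h,\cP_v,\cN_h,\cN_v$ with
probabilities $\frac16,\frac16,\frac13,\frac13$ and record its choice. Then
\begin{align*}
 \mathcal D(\omega)&\equiv\eta(\rho_{10})+\eta(\rho_{01})+2H(Y_hE)+2H(Y_vE)-4H(E)-2H(RE)\\
 &\equiv6H(Y|E)-2H(R|E)\equiv2I(R:E)-6I(Y:E).
\end{align*}
In the last step we used that $\rho$ and $\cN(\rho)$ are rational and diagonal, so that
their entropies are log-rational.
\end{proof}

\subsection{From tilings to extensions}

\begin{proposition}\label{prop:complete}
From $\cT$ one can compute a log-rational number $r$ with the following property. If
$\cT$ has a blank tiling, then $\rho$ has extensions $\omega_n$ with
$\mathcal D(\omega_n)\to0$ and $I(R:E)_{\omega_n}\to r$.
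\end{proposition}

\begin{proof}
Add the frame to the blank tiling. Keep the cells with $0\le i,j<n$, and give the cell
$(i,j)$ the weight $e_ie_j/W$. Each $g\in G$ receives total weight at most $w(g)/W$. Make
up the difference by adding an isolated cell carrying $g$, with four new vertices. The
isolated cells which carry frame tiles have total weight $O(15^{-n})$. The weight of an
edge or vertex is the total weight of the cells containing it.

Let $E$ and $F$ have as bases the vertices of types $00$ and $11$. For a cell $c$, write
$g(c)$ for its element of $G$, $p(c)$ for its weight, and $c_x$ for its vertex of type
$x$. Let $\omega_n$ be the marginal on $RE$ of
\[
 \sum_c\sqrt{p(c)}\,\ket{g(c)}\ket{c_{00}}\ket{c_{11}}.
\]
Any two of $g(c),c_{00},c_{11}$ determine $c$. Hence $\omega_n$ extends $\rho$, and
$\rho_{00},\rho_{11}$ are the diagonal matrices of vertex weights.

The cells at a middle vertex correspond to the pairs consisting of a horizontal and a
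vertical edge at that vertex, and their weights have product form. Each edge has a
well-defined label, because the tiling is valid. It is determined by that label and
either endpoint, because of the parity tag. Grouping cells by their vertex of type $10$,
or of type $01$, therefore gives the singular value decompositions \eqref{eq:svd}. It
follows that every $\rho_x$ is the diagonal matrix of weights of the vertices of type
$x$, and that $\xi_a^x$ is diagonal, with entry at a vertex equal to the weight of the
incident edge labelled $a$, if there is one.

In each connected piece, the vertex weights have the form $b_ib'_j$, where the sum of the
$b_i$ over even $i$ equals their sum over odd $i$, and likewise for the $b'_j$. So the
contribution of the piece to $\eta(\rho_{xy})$ is a function of $x$ plus a function of
$y$. Hence $\Delta=0$.

The arguments of each $\Omega$ in $\Psi_h$ and $\Psi_v$ have disjoint supports, so these
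terms vanish. Each $\Gamma$ is a sum of scalar terms, one for each vertex. At the point
$(i,0)$ with $0<i<n$, the horizontal edge towards the origin is fifteen times as heavy as
the edge away from it, so the term is $0$ by Lemma \ref{lem:ladder}. The same holds on
the vertical axis. The remaining nonzero terms come from $(n,0)$, $(0,n)$ and the
isolated frame cells. The scalar function $\Gamma$ is continuous and homogeneous of
degree one, so $\mathcal D(\omega_n)=O(15^{-n})$.

Isolated cells do not contribute to $H(R|E)=\eta(\rho_{11})-\eta(\rho_{00})$. With
$b_0:=e_0$ and $b_i:=16e_i$ for $i\ge1$, this difference therefore tends to
$\frac2W\sum_{i\ge0}(-1)^ib_i\log b_i$. Summing the series gives a log-rational number.
Let $r$ be $H(\rho)$ minus this number.
\end{proof}

\subsection{From extensions to tilings}

\begin{proposition}\label{prop:sound}
If $\rho$ has extensions $\omega_k$ with $\mathcal D(\omega_k)\to0$, then $\cT$ has a
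blank tiling.
\end{proposition}

\begin{proof}
Consider the following triples $(x,C,a)$, each consisting of a corner, a set of labels on
a side at that corner, and a member of that set:
\begin{equation}\label{eq:triples}
\begin{gathered}
 (10,\{\mathsf x_0,\mathsf x_1,\mathsf x_2\},\mathsf x_1),\qquad
 (00,\{\mathsf x_1,\mathsf x_2\},\mathsf x_2),\\
 (01,\{\mathsf y_0,\mathsf y_1,\mathsf y_2\},\mathsf y_1),\qquad
 (00,\{\mathsf y_1,\mathsf y_2\},\mathsf y_2).
\end{gathered}
\end{equation}
For such a triple put $\xi_C:=\sum_{b\in C}\xi_b^x$. By the definition of $\mathcal D$
and Lemma \ref{lem:ladder}, as $k\to\infty$ we have
\begin{equation}\label{eq:small}
 \Omega(\xi_C,\rho_x-\xi_C)\to0,\qquad\|\xi_a^x-\tfrac1{16}\xi_C\|_1\to0.
\end{equation}

Call a path of length two a \emph{leak} if, for one of these triples, it enters $x$ and
returns along the side in question, and exactly one of its two labels lies in $C$. By
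\eqref{eq:kraus}, the value of $\pi_t$ on such a leak is at most
$\Tr\bigl(\xi_C\rho_x^{-1/2\mp it}(\rho_x-\xi_C)\rho_x^{-1/2\pm it}\bigr)$, for a fixed
choice of signs. By Lemma \ref{lem:sector}, its integral against $\mu$ tends to $0$. The
integrals in Proposition \ref{prop:square} also tend to $0$. There are finitely many
leaks and turns, and all the integrands are nonnegative. We can therefore choose
$t_k\in\mathbb R$ so that all the integrands tend to $0$ at $t=t_k$.

Pass to a subsequence along which $\pi_{t_k}(\gamma)$, computed from $\omega_k$,
converges for every path $\gamma$. Call the limit $\pi(\gamma)$.

\medskip
\noindent\emph{Claim 1. If $\pi(\gamma)>0$, then every turn in $\gamma$ is legal, and
flipping it does not change $\pi(\gamma)$.}

\medskip
Write $\gamma=\gamma_1\tau\gamma_2$, where $\gamma$ starts at $x$ and the turn $\tau$
starts at $y$. By \eqref{eq:dominate},
\[
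 \bigl\|K_{\gamma_2}(K_\tau-K_{\tau^\flat})K_{\gamma_1}\rho_x^{1/2}\bigr\|_2
 \le\bigl\|(K_\tau-K_{\tau^\flat})\rho_y^{1/2}\bigr\|_2\to0 .
\]
Since $K_{\tau^\flat}=0$ for illegal $\tau$, both assertions follow.

\medskip
\noindent\emph{Claim 2. Let $(x,C,a)$ be one of the triples \eqref{eq:triples}. If
$\gamma$ ends at $x$ and its last label is in $C$, then $\pi(\gamma a)=\pi(\gamma)/16$.
If $\gamma$ starts at $x$ and its first label is in $C$, then
$\pi(a\gamma)=\pi(\gamma)/16$.}

\medskip
In the first case, $\gamma b$ contains a leak for every label $b\notin C$ on the same
side, so $\pi(\gamma b)=0$. By \eqref{eq:extend}, it follows that
$\sum_{b\in C}\pi(\gamma b)=\pi(\gamma)$. By \eqref{eq:extend} and \eqref{eq:small}, we
have $\pi(\gamma a)=\frac1{16}\sum_{b\in C}\pi(\gamma b)$. The second case is proved in
the same way, extending $\gamma$ at its start.

\medskip
Now consider lattice paths whose edges are coloured. Tagging each colour with the parity
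of the position of its edge, as in the definition of the labels, and reducing modulo $2$,
we regard them as paths in the model square.

The step from $(0,1)$ to $(0,0)$ coloured $\mathsf y_0$ has $\pi=e_0^2/W>0$. Only the
corner tile has the label $\mathsf y_0$. By Claim 1 and \eqref{eq:extend}, the value of
$\pi$ is unchanged if we append the step to $(1,0)$ coloured $\mathsf x_0$. By Claim 2, we
may then append steps coloured $\mathsf x_1,\mathsf x_2,\mathsf x_1,\dots$ and prepend
steps coloured $\mathsf y_1,\mathsf y_2,\mathsf y_1,\dots$, each time dividing $\pi$ by
$16$. So for every $n$, the path from $(0,n)$ down to $(0,0)$ and then right to $(n,0)$,
with the intended colours, has $\pi>0$.

Suppose a path with $\pi>0$ steps down to $(i,j)$ and then right. By Claim 1, these two
edges are the left and bottom sides of an element of $G$ having the type of the cell
$(i,j)$. We place it in that cell and replace the two edges by its top and right sides,
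which preserves $\pi$. Repeating this row by row tiles the cells with $0\le i,j<n$.

The colours on the axes force the frame tiles into their intended cells. No frame tile
occurs elsewhere, since no colour $\mathsf x_k$ or $\mathsf y_k$ appears on the top or
right side of a tile. Thus $\cT$ tiles the cells with $1\le i,j<n$, with colour $0$ along
the bottom and left boundary. By determinism these tilings are compatible, and their
union is a blank tiling.
\end{proof}

\begin{theorem}\label{thm:bottleneck}
From a Turing machine $M$ one can compute a rational state $\rho$, a rational channel
$\cN$, and log-rational numbers $\theta,r,s$ such that:
\begin{enumerate}
\item if $M$ does not halt, then $L(\rho,\cN)=\theta$ and $(r,s)\in\mathcal B(\rho,\cN)$;
\item if $M$ halts, then $L(\rho,\cN)>\theta$ and $(r,s)\notin\mathcal B(\rho,\cN)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply the construction to the tile set $\cT_M$ of Proposition \ref{prop:tiling}, and put
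$s:=(r-\theta)/3$. By Lemma \ref{lem:channel},
$L(\rho,\cN)=\theta+\frac12\inf_\omega\mathcal D(\omega)$. Proposition
\ref{prop:complete} now gives (1). If $M$ halts, Proposition \ref{prop:sound} shows that
the infimum is positive. Every point $(r',s')$ of $\mathcal B(\rho,\cN)$ satisfies
$r'-3s'\ge L(\rho,\cN)$, while $r-3s=\theta$. This gives (2).
\end{proof}

\section{Squashed entanglement}\label{sec:squashed}

\subsection{An exact reduction}

If each of three parties could hold a copy of $Y$, the expression defining $\Esq$ would
become $3H(Y|E)-H(R|E)$. Quantum systems cannot be copied, so we teleport $Y$ to $E$ and
give each party the classical message. To make it optimal for $E$ to hold the required
entanglement, we provide three registers for the purpose, use one at random, and test the
other two.

We need the following form of the uncertainty relation of Berta et al.\ \cite{Berta}.

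\begin{fact}\label{fact:ur}
Let $B$ be the outcome of measuring a system $A$ in an orthonormal basis. Let $C$ be the
output of a channel on $A$ which sends every vector of that basis to the maximally mixed
state. Then every state of $AE$ satisfies
\[
 H(B|E)+H(C|E)\ge H(A|E)+\log\dim C .
\]
\end{fact}

Indeed, $H(B|E)-H(A|E)$ is the relative entropy of the state with respect to its
dephasing in the basis. After the channel is applied to both, the relative entropy is
$\log\dim C-H(C|E)$.

\begin{theorem}\label{thm:reduction}
From a rational state $\rho$ and a rational channel $\cN$ one can compute a rational
tripartite state $\sigma$ and a positive integer $N$ such that
\[
 2\Esq(\sigma)=L(\rho,\cN)+3H(\cN(\rho))-H(\rho)+3\log N .
\]
When $\rho$ and $\cN(\rho)$ are diagonal, as they are in Section \ref{sec:bottleneck} and
as is to be understood in Theorem C, the additive constant is log-rational.
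\end{theorem}

\begin{proof}
Put $\ell:=\inf[3H(Y|E)-H(R|E)]=L(\rho,\cN)+3H(\cN(\rho))-H(\rho)$. Enlarge $Y$ so that
its dimension $d$ is a power of $2$. Let $P=P_1P_2P_3$ consist of three systems of
dimension $d$, and let $P^j$ denote the two other than $P_j$. Give $RP$ the state
$\rho':=\rho\otimes1/d^3$.

Measure $RP$ as follows. Choose $j\in\{1,2,3\}$ and $b\in\{0,1\}$ uniformly. Apply $\cN$,
and measure $YP_j$ qubit by qubit in the Bell basis, with outcome $B_j$. Measure $P^j$ in
the computational basis if $b=0$ and in the Hadamard basis if $b=1$, with outcome
$V_{j,b}$. The result is $Z=(j,b,B_j,V_{j,b})$. We claim that, over all extensions of
$\rho'$,
\begin{equation}\label{eq:teleport}
 \inf\,\bigl[3H(Z|E)-H(RP|E)\bigr]=\ell+3\log(6d^2).
\end{equation}

For the lower bound, the chain rule and data processing give
\[
 H(Z|E)\ge\log6+\frac16\sum_{j,b}\bigl[H(V_{j,b}|E)+H(B_j|P^jE)\bigr].
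\]
We apply Fact \ref{fact:ur} twice, first with $A=P^j$, and then with $A=YP_j$, $C=P_j$
and side information $P^jE$. This gives
\[
 H(V_{j,0}|E)+H(V_{j,1}|E)\ge H(P^j|E)+2\log d,\qquad
 H(B_j|P^jE)\ge H(Y|PE)+\log d .
\]
Strong subadditivity gives $\sum_jH(P^j|E)\ge2H(P|E)$. Altogether,
\[
 3H(Z|E)\ge3\log(6d^2)+H(P|E)+3H(Y|PE).
\]
Subtract $H(RP|E)=H(P|E)+H(R|PE)$. Since the state of $RPE$ extends $\rho$, we have
$3H(Y|PE)-H(R|PE)\ge\ell$, and the lower bound follows.

For the upper bound, take an extension of $\rho$ to $RE_0$, and let $E$ consist of $E_0$
and a purification of each $P_j$. Then $H(RP|E)=H(R|E_0)-3\log d$, and $V_{j,b}$ can be
read from $E$. The outcome $B_j$ is uniform on $d^2$ values. Given that outcome, the
purifier of $P_j$ and $E_0$ are in the state of $YE_0$, up to a Pauli operator. Hence
$H(Z|E)=\log6+\log d+H(Y|E_0)$. This proves \eqref{eq:teleport}.

It remains to give $Z$ to three parties by an isometry, while hiding everything else from
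each of them. We use the threshold scheme of Cleve, Gottesman and Lo \cite{CGL}. The
effects of our measurement are rational positive semidefinite matrices. By completing
squares, and writing each positive rational as a sum of rational squares, we can express
each effect as a sum of matrices $\ket{m_k}\bra{m_k}$ with rational vectors $m_k$. Let
$z(k)$ be the outcome to which $m_k$ belongs. Adding a zero vector if necessary, we index
the vectors by $k\in\Z/n$ with $n$ odd. Define an isometry from $RP$ to $A_1A_2A_3$ by
\[
 J:=\frac1{\sqrt n}\sum_{k,u\in\Z/n}
 \ket{z(k),u}\,\ket{z(k),u+k}\,\ket{z(k),u+2k}\,\bra{m_k},
\]
and put $\sigma:=J\rho'J^*$. This state is rational, and its extensions are exactly the
images of the extensions of $\rho'$.

Any two of $u,u+k,u+2k$ determine $u$ and $k$. The state of $A_iE$ is therefore that of
$ZE$ tensored with a maximally mixed state of dimension $n$. Thus
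$H(A_i|E)=H(Z|E)+\log n$, while $H(A_1A_2A_3|E)=H(RP|E)$. By \eqref{eq:teleport}, the
theorem holds with $N=6d^2n$.
\end{proof}

\subsection{Undecidability}

To move the threshold to one bit we use a standard property of $\Esq$.

\begin{lemma}\label{lem:flags}
Let $\sigma=\sum_kq_k\,\ket{kkk}\bra{kkk}\otimes\sigma_k$, where the $\sigma_k$ are
tripartite states and each party holds one copy of $k$. Then
$\Esq(\sigma)=\sum_kq_k\Esq(\sigma_k)$.
\end{lemma}

\begin{proof}
Dephasing the flag $K$ in an extension leaves each $H(A_i|E)$ unchanged and cannot
decrease $H(A_1A_2A_3|E)$. So we may restrict to extensions which are block diagonal in
$K$. For these, the expression in the definition of $\Esq$ equals $2H(K|E)$ plus the
average of the same expression over the blocks. The first term is nonnegative, and it
vanishes if $E$ holds a copy of $K$.
\end{proof}

\begin{theorem}\label{thm:squashed}
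Fix $m\ge3$. From a Turing machine $M$ one can compute a rational $m$-partite state
$\sigma_M$ with $\Esq(\sigma_M)\ge\log2$, where equality holds if and only if $M$ does
not halt.
\end{theorem}

\begin{proof}
Adding parties in fixed pure states does not change $\Esq$, so we may take $m=3$. Theorems
\ref{thm:bottleneck} and \ref{thm:reduction} give a rational state $\sigma$ and a
log-rational lower bound for $\Esq(\sigma)$, which is attained exactly when $M$ does not
halt. Write this bound as $\frac1k\log(a/b)$ with positive integers $a,b,k$.

A pure state of $A_1A_2$, with $A_3$ trivial, has $\Esq=H(A_1)$. The maximally entangled
state of rank $b$ is rational and has the value $\log b$. Choose $n$ with $2^n>a$. The
pure state with one Schmidt amplitude $a2^{-n}$ and $4^n-a^2$ amplitudes $2^{-n}$ is
rational and has the value $2n\log2-2a^24^{-n}\log a$. Combine $\sigma$ with these two
states as in Lemma \ref{lem:flags}, with weights proportional to
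\[
 1,\qquad\frac1k,\qquad\frac{4^n}{2ka^2}.
\]
The logarithms of $a$ and $b$ cancel, and the bound becomes a rational multiple of
$\log2$. One more such combination, with a product state or a maximally entangled state of
rank $4$, makes it $\log2$. The weight of $\sigma$ stays positive, so the condition for
equality is unchanged.
\end{proof}

\begin{corollary}\label{cor:formula}
Fix $m\ge3$.
\begin{enumerate}
\item The set of rational $m$-partite states with $\Esq\le\log2$ is $\Pi^0_1$-hard. In
particular, it is not computably enumerable.
\item If Schanuel's conjecture holds, then no algorithm produces, from the local
dimensions, a first-order formula defining $\Esq$ in the real exponential field.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) restates Theorem \ref{thm:squashed}. Macintyre and Wilkie \cite{MW} proved that
Schanuel's conjecture implies the decidability of the theory of
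$(\mathbb R,+,\cdot,<,\exp)$. An algorithm as in (2) would then decide the set in (1).
\end{proof}

The von Neumann entropy in a fixed dimension is definable in the real exponential field.
Part (2) therefore covers all effectively given formulae built from finitely many infima
and suprema of entropies over systems of computably bounded dimension.

Two features of the proof limit its reach. In Theorem \ref{thm:reduction}, the tested
registers make up for the one spent on teleportation because $H(Z|E)$ is counted three
times; with two parties, no number of registers suffices for this estimate. Also, the
weights in Section \ref{sec:bottleneck} decay geometrically, so a machine which halts very
late has a very small defect. Our states thus say nothing against approximation.

\begin{question}\label{q:open}
Does Theorem \ref{thm:squashed} hold for $m=2$? Is there an algorithm which, given a
rational state $\sigma$ and a rational $\varepsilon>0$, computes $\Esq(\sigma)$ to within
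$\varepsilon$?
\end{question}

\end{document}
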